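\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\ctau}{\tau^{(2)}}
\newcommand{\cnu}{\nu^{(2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of the $2$-cover theorem for wide Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Young diagram $Y$ is \emph{wide} if each diagram made of some of its rows dominates its own conjugate. Aharoni, Berger, Guo and Kotlar attached to $Y$ a tripartite hypergraph $H(Y)$ and proved a dual form of the Wide Partition Conjecture: if $Y$ is wide, then the least number of pairs covering the edges of $H(Y)$ is $|Y|$. We give a short proof of their theorem. It consists of one exchange in a minimum cover and one application of the definition of wideness.
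\end{abstract}

\section{Introduction}

Let $a_1\ge a_2\ge\cdots\ge a_m$ be positive integers. The \emph{Young diagram} $Y$ with these row lengths is the set of squares $(i,j)$ with $1\le i\le m$ and $1\le j\le a_i$, so that $|Y|=a_1+\cdots+a_m$. Interchanging rows and columns gives the \emph{conjugate} diagram $Y'$. For diagrams $X,Y$ of equal size, we say that $X$ \emph{dominates} $Y$ if, for every $p\ge1$, the first $p$ rows of $X$ contain at least as many squares as the first $p$ rows of $Y$. Missing rows are regarded as empty.

\begin{definition}
The diagram $Y$ is \emph{wide} if $Z$ dominates $Z'$ whenever $Z$ is made of some (possibly all) of the rows of $Y$.
\end{definition}

\begin{definition}
The diagram $Y$ is \emph{Latin} if one can write a permutation of $1,\dots,a_i$ in its $i$th row, for every $i$, so that no number occurs twice in a column.
\end{definition}

Reiner observed that Latin diagrams are wide (see~\cite{chow}). The opposite implication is the free matroid case of the Wide Partition Conjecture of Chow and Taylor, which grew out of Rota's basis conjecture~\cite{rota}.

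\begin{conjecture}[\cite{chow}]\label{conj:wpc}
All wide Young diagrams are Latin.
\end{conjecture}

Chow, Fan, Goemans and Vondr\'ak~\cite{chow} proved this for diagrams with two distinct row lengths, and Allsop, Kotlar and Wanless~\cite{akw} for diagrams with three. Other families are treated in~\cite{dfh}, and a stronger conjecture is studied in~\cite{ct}. Our subject is a dual statement, which Aharoni, Berger, Guo and Kotlar~\cite{abgk} established for all wide diagrams.

\subsection{The covering version}

We write $xy$ and $xyz$ for the sets $\{x,y\}$ and $\{x,y,z\}$. As in~\cite{az}, a \emph{$2$-cover} of a hypergraph $H$ is a set $P$ of pairs of vertices such that each edge of $H$ contains a member of $P$. A \emph{$2$-matching} is a set of edges no two of which contain a common pair. The least size of a $2$-cover is denoted by $\ctau(H)$, and the largest size of a $2$-matching by $\cnu(H)$. Clearly $\cnu(H)\le\ctau(H)$.

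Given $Y$, take disjoint sets $R=\{r_1,\dots,r_m\}$ of rows, $C=\{c_1,\dots,c_{a_1}\}$ of columns and $S=\{s_1,\dots,s_{a_1}\}$ of symbols. Put $C_i=\{c_1,\dots,c_{a_i}\}$ and $S_i=\{s_1,\dots,s_{a_i}\}$. The hypergraph introduced in~\cite{abgk} is
\[
H(Y)=\{r_ics \mid 1\le i\le m,\ c\in C_i,\ s\in S_i\}.
\]
If the edge $r_ic_js_k$ is read as ``the square $(i,j)$ receives the number $k$'', then Conjecture~\ref{conj:wpc} says that $\cnu(H(Y))=|Y|$ for wide $Y$. The main theorem of~\cite{abgk} is the same assertion for covers.

\begin{theorem}[\cite{abgk}]\label{thm:main}
Every wide Young diagram $Y$ satisfies $\ctau(H(Y))=|Y|$.
\end{theorem}

It is also shown there that wideness is necessary.

\begin{theorem}[\cite{abgk}]\label{thm:converse}
Every Young diagram $Y$ that is not wide satisfies $\ctau(H(Y))<|Y|$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It first shifts a $2$-cover until the set $Q$ of its column--symbol pairs is closed downwards. By K\"onig's theorem, the size of the rest of the cover is governed by a sequence of matching numbers. This sequence is divided into intervals according to its increments, and $|Q|$ is bounded from below in terms of their lengths. Finally, dominance inequalities for a chain of subdiagrams are combined.

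We use no shifting, no matchings and no description of the shape of $Q$. A row of length $a_i$ that lies in fewer than $a_i$ pairs of the cover forces $Q$ to contain a rectangle, that is, a complete bipartite graph. Among these rectangles we delete one of largest perimeter, and then repair each row in the cheaper of two obvious ways. By wideness, the repairs cost no more than the deletion saves.

Two ingredients come from earlier work. The splitting of a $2$-cover into $Q$ and one part for each row is used in~\cite{az} and~\cite{abgk}. Our estimate of the cost is essentially the count made in~\cite[Section~4.3.1]{abgk} for the special case in which $Q$ is a single rectangle. The new step is the exchange, which makes this one count suffice for an arbitrary $Q$.

Section~\ref{sec:prelim} contains two observations. For completeness, Section~\ref{sec:converse} gives a brief proof of Theorem~\ref{thm:converse}, which is not used later. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and close with an extension and a question in Section~\ref{sec:further}.

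\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We put $x^+=\max(x,0)$. If $A$ and $B$ are disjoint, then $A\times B$ stands for the set of pairs $ab$ with $a\in A$ and $b\in B$.
\end{notation}

The union of the sets $\{r_i\}\times C_i$ is a $2$-cover of $H(Y)$, which gives the easy half of Theorem~\ref{thm:main}.

\begin{observation}\label{ob:upper}
Every Young diagram $Y$ satisfies $\ctau(H(Y))\le |Y|$.
\end{observation}

We shall use wideness in the following form.

\begin{observation}\label{ob:wide}
If $Y$ is wide, $I\subseteq\{1,\dots,m\}$, and $p,q$ are positive integers, then
\[
\sum_{i\in I}\min(a_i,p)\le pq+\sum_{i\in I}(a_i-q)^+ .
\]
\end{observation}

\begin{proof}
Let $Z$ consist of the rows indexed by $I$. The left-hand side counts the squares in the first $p$ columns of $Z$, so it is at most the number of squares in the first $p$ rows of $Z$. These rows have at most $pq$ squares in the first $q$ columns, and at most $\sum_{i\in I}(a_i-q)^+$ squares in the other columns.
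\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

The cover below is built on the same rectangle as in~\cite[Section~3]{abgk}. Listing its pairs explicitly shortens the count.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Since $Y$ is not wide, there are a diagram $Z$, made of the rows indexed by some set $I$, and an integer $p\ge1$, such that the number $\alpha$ of squares in the first $p$ rows of $Z$ is smaller than the number $\beta$ of squares in its first $p$ columns. In particular $Z$ has more than $p$ rows. Let $q$ be the length of its $p$th row, so that $\alpha=pq+\sum_{i\in I}(a_i-q)^+$. Let $P$ consist of
\begin{enumerate}
\item the pairs $c_js_k\in C\times S$ with $j\le p$ and $k\le q$;
\item the pairs $r_is_k$ with $i\in I$ and $q<k\le a_i$;
\item the pairs $r_ic_j$ with $(i,j)\in Y$, except those with $i\in I$ and $j\le p$.
\end{enumerate}
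An edge $r_ic_js_k$ that contains no pair of the third kind has $i\in I$ and $j\le p$. It then contains a pair of the first kind if $k\le q$, and of the second kind if $k>q$. Thus $P$ is a $2$-cover. There are at most $\alpha$ pairs of the first two kinds and $|Y|-\beta$ of the third, so $|P|<|Y|$.
\end{proof}

\section{A wide diagram $Y$ needs $|Y|$ pairs}\label{sec:main}

We show that in a suitably chosen minimum $2$-cover, each $r_i$ lies in at least $a_i$ pairs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the $2$-covers of $H(Y)$ of minimum size, choose $P$ so that $Q=P\cap(C\times S)$ has as few pairs as possible. By Observation~\ref{ob:upper}, it is enough to prove that $|P|\ge|Y|$.

Each pair of $P$ lies in an edge, so $P$ is the disjoint union of $Q$ and sets $P_i\subseteq\{r_i\}\times(C_i\cup S_i)$, $1\le i\le m$. Put
\[
d_i=a_i-|P_i| \qquad\text{and}\qquad I=\{i\mid d_i>0\}.
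\]
If $I$ is empty, then $|P|\ge\sum_i a_i=|Y|$. Suppose, for a contradiction, that it is not.

For $i\in I$ let
\[
A_i=\{c\in C_i\mid r_ic\notin P\},\qquad B_i=\{s\in S_i\mid r_is\notin P\}.
\]
Since $P$ is a $2$-cover, $A_i\times B_i\subseteq Q$. Also,
\[
|A_i|+|B_i|=2a_i-|P_i|=a_i+d_i .
\]
Choose $t\in I$ for which this number is largest, and write $p=|A_t|$ and $q=|B_t|$. Columns and symbols play symmetric roles, so we may assume that $p\le q$. From $p+q>a_t\ge q$ we get $p\ge1$. By the choice of~$t$,
\begin{equation}\label{eq:max}
d_i\le p+q-a_i\qquad\text{for all } i\in I.
\end{equation}

We now delete the rectangle $A_t\times B_t$ and repair the rows. Let $P'=Q'\cup P_1'\cup\dots\cup P_m'$, where
\[
Q'=Q\setminus(A_t\times B_t),\qquad
P_i'=\begin{cases}
P_i\cup(\{r_i\}\times A_t) & \text{if } d_i\ge p,\\
\{r_i\}\times C_i & \text{if } d_i<p.
\end{cases}
\]

\begin{claim}
$P'$ is a $2$-cover of $H(Y)$.
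\end{claim}

\begin{proof}
Consider an edge $r_ics$. If $d_i<p$ or $c\in A_t$, then $r_ic\in P'$. Otherwise $P_i\subseteq P_i'$ and $cs\notin A_t\times B_t$, so any pair of $P$ contained in this edge is still in $P'$.
\end{proof}

\begin{claim}
$|P'|\le|P|$.
\end{claim}

\begin{proof}
For every $i$ we have $|P_i'|-|P_i|\le\min(d_i,p)$, and this is at most $0$ if $i\notin I$. If $i\in I$, then
\[
\min(d_i,p)\le \min(a_i,p)-(a_i-q)^+ .
\]
Indeed, for $a_i\le q$ this follows from $d_i\le a_i$. For $a_i>q\ge p$ the right-hand side equals $p+q-a_i$, and \eqref{eq:max} applies. Hence, by Observation~\ref{ob:wide},
\[
|P'|-|P|\le -pq+\sum_{i\in I}\bigl(\min(a_i,p)-(a_i-q)^+\bigr)\le 0. \qedhere
\]
\end{proof}

So $P'$ is also a $2$-cover of minimum size, and $|P'\cap(C\times S)|=|Q|-pq<|Q|$. This contradicts the choice of $P$.
\end{proof}

\section{An extension and a question}\label{sec:further}

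Neither Observation~\ref{ob:upper} nor the proof in Section~\ref{sec:main} uses the fact that the sets $C_i$ and $S_i$ are initial segments. Only their sizes matter, so the same argument proves the following.

\begin{theorem}\label{thm:lists}
Let $a_1,\dots,a_m$ be the row lengths of a wide diagram $Y$. Let $\{r_1,\dots,r_m\}$, $C$ and $S$ be disjoint finite sets, and for each $i$ let $C_i\subseteq C$ and $S_i\subseteq S$ be arbitrary subsets of size $a_i$. Then the hypergraph $H=\{r_ics\mid 1\le i\le m,\ c\in C_i,\ s\in S_i\}$ satisfies $\ctau(H)=|Y|$.
\end{theorem}

This parallels a result of~\cite{chow}: a Latin diagram can still be filled without repetitions in the columns when, for each $i$, the numbers $1,\dots,a_i$ of the $i$th row are replaced by an arbitrary set of $a_i$ symbols.

Our proof constructs no $2$-matching, and it does not settle Conjecture~\ref{conj:wpc}. A positive answer to the next question would follow from that conjecture and would strengthen Theorem~\ref{thm:main}.

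\begin{question}
Let $Y$ be wide, and give the pairs of vertices of $H(Y)$ non-negative real weights, so that the three pairs in each edge have total weight at least $1$. Must the sum of all the weights be at least $|Y|$?
\end{question}

\end{document}
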